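\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Tachyon Dilution and Primordial Spectra in $R+R^2$ Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A tachyon field with a non-increasing potential $V$ is studied in $R+\mu R^2$ gravity. We prove, without the slow-roll approximation, that its share of the energy has a positive limit on every expanding flat solution. Inflation dilutes this share if $|V_{,\phi}/V|$ stays above the scalaron mass, and does not if it stays below. We also compute the leading correction to the primordial spectra from a tachyon at terminal velocity, for any Lorentz factor. The scalar correction is finite for a slow tachyon, where a pole had been reported, and it changes sign as the tachyon becomes relativistic.
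\end{abstract}

\section{Introduction}
Inflation accounts for the nearly scale-invariant primordial fluctuations, and the Starobinsky model $f(R)=R+\mu R^2$ \cite{Staro} does so with one parameter. Its inflaton is the scalaron, of mass $M=(6\mu)^{-1/2}$. For $N$ e-folds it predicts $n_s\simeq1-2/N$ and $r\simeq12/N^2$. This tilt agrees with Planck \cite{Planck} but lies somewhat below the value $0.9743\pm0.0034$ obtained with ACT data \cite{ACT}. It is therefore useful to know what a second field can change.

One candidate from string theory is the tachyon of an unstable brane \cite{Sen}, which has a Born--Infeld kinetic term and a runaway potential. In Einstein gravity it ends as pressureless matter and tends to overclose the universe \cite{FKS,KL,SW}. A later stage of inflation has been suggested as a remedy \cite{SW}.

Canonical fields in $R+\mu R^2$ gravity are well studied. In slow roll the e-folds of the fields add \cite{Staro85}, and the outcome depends on the ratio of their masses \cite{GMS,BP,Mori}. A DBI field with a trapped scalaron is treated in \cite{KM20}. The ``tachyon'' of \cite{OO} is a different field, with a wrong-sign quadratic kinetic term. Global results are known for $R+\mu R^2$ in vacuum \cite{ACU} and for pure $R^2$ gravity with a linear perfect fluid \cite{ALM}. The imprint of a decaying radiation fluid, coupled to the inflaton only gravitationally, is computed in \cite{BF}.

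The closest work is \cite{KM24}. It found numerically that the tachyon energy is suppressed during Starobinsky inflation. Neglecting the tachyon perturbation, it also obtained a term in $n_s$ that is singular when the Lorentz factor $A$ tends to one. In this work we determine when the suppression survives inflation and how strong it is, eqs.~(\ref{limit}) and (\ref{resA})--(\ref{resC}). We then replace the singular term by one that includes the mixing of the two fields, eqs.~(\ref{spectra})--(\ref{ns}).

Section \ref{sec-model} defines the model. Section \ref{sec-back} proves the bounds on the background, using the exact field equations. Section \ref{sec-perturb} derives the spectra at leading order in the tachyon density and in $1/N$. Section \ref{sec-conclude} summarizes the results and their limits.

\section{The Model}\label{sec-model}
With $8\pi G=\alpha'=1$, the action is
\begin{equation}
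S=\int d^4x\sqrt{-g}\left[\tfrac12\left(R+\mu R^2\right)-V(\phi)\sqrt{1+(\partial\phi)^2}\right].
\end{equation}
Let $F=1+2\mu R=e^{2\beta\psi}$ with $\beta=1/\sqrt6$. In the Einstein frame $\tilde g_{\mu\nu}=Fg_{\mu\nu}$ it becomes
\begin{equation}\label{einstein}
S=\int d^4x\sqrt{-\tilde g}\left[\tfrac12\tilde R-\tfrac12(\tilde\partial\psi)^2-w-e^{-4\beta\psi}V\sqrt{1+e^{2\beta\psi}(\tilde\partial\phi)^2}\right],
\end{equation}
where $w=\frac34M^2(1-F^{-1})^2$.

We assume that $V$ is positive and $C^2$, and that the slope
\begin{equation}
\lambda(\phi)=-V_{,\phi}/V
\end{equation}
is non-negative on the range covered by the field. The potentials of \cite{KM24} are
\begin{equation}\label{pots}
V_1=V_0\Big(1+\frac{\phi^4}{27\phi_0^4}\Big)e^{-\phi/\phi_0},\quad
V_2=V_0e^{-\phi/\phi_0},\quad V_3=\frac{V_0}{\cosh(\phi/\phi_0)}.
\end{equation}
For $\phi\ge0$ all three satisfy $0\le\lambda\le1/\phi_0$, and $V_2$ has $\lambda=1/\phi_0$.

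\section{The Background Evolution}\label{sec-back}
We take a flat FRW metric in the Jordan frame, with $H=\dot a/a>0$ initially, and write
\begin{equation}
v=\dot\phi=\tanh\theta,\qquad A=\cosh\theta,\qquad c=1/A .
\end{equation}
The tachyon has energy density $\rho=VA$, pressure $-c^2\rho$ and sound speed $c$. The field equations are
\begin{gather}
2H\ddot H+6H^2\dot H-\dot H^2+M^2H^2=\tfrac13M^2\rho,\label{fried}\\
\dot\theta=\lambda-3Hv,\qquad \dot\rho=-3Hv^2\rho.\label{tach}
\end{gather}

After inflation $H$ oscillates, so $\rho/3H^2$ is a poor measure of the tachyon's share. We use instead variables in which the constraint is a cone, an idea taken from \cite{ACU,ALM}:
\begin{equation}
Y=\frac{\dot H}{M},\qquad h=\frac{H^2+Y^2+\rho/3}{2H},\qquad X=H-h .
\end{equation}
Differentiating and using (\ref{fried}) and (\ref{tach}) gives
\begin{equation}\label{cone}
\begin{gathered}
h^2=X^2+Y^2+\tfrac13\rho,\qquad \dot h=-3Y^2-\tfrac12\rho v^2,\\
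\dot X=MY-\dot h,\qquad \dot Y=-MX-3HY .
\end{gathered}
\end{equation}
Thus $h$ does not increase, $|X|,|Y|\le h$ and $H\le2h$. Since $|\dot\phi|<1$, on any finite time interval $\lambda$ and $\theta$ are bounded and $\rho$ is bounded away from zero. Also $H\ge\rho/6h$. Every solution therefore exists and expands for all future time.

We define the tachyon fraction as
\begin{equation}
Q=\frac{\rho}{3h^2}\in(0,1].
\end{equation}
When $h\ll M$ we have $F-1\simeq2Y/M$ and $\dot F\simeq-2X$. Then $3(X^2+Y^2)$ is the energy density of the scalaron, and $Q$ is the tachyon's share of the total.

Fix a time $t_1$ and let $h_1=h(t_1)$. In the next estimates all integrals start at $t_1$, and $C$ depends only on an upper bound for $h_1/M$. From (\ref{cone}) we have $\int(3Y^2+\frac12\rho v^2)dt\le h_1$ and
\begin{equation}\label{virial}
\frac{d}{dt}(XY)=M(Y^2-X^2)-\dot hY-3HXY .
\end{equation}
We integrate (\ref{virial}) and use $3H|XY|\le\frac12MX^2+18h_1^2Y^2/M$ to bound $\int X^2dt$. With the constraint, this yields
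\begin{equation}\label{L2}
\int\left(X^2+Y^2+h^2v^2\right)dt\le Ch_1 .
\end{equation}
The derivatives of $X$ and $Y$ are bounded, so $X,Y\to0$.

Next, $d(v^2)/dt=2c^2v\lambda-6Hc^2v^2$. While $v<0$, $v^2$ decreases. Once $v\ge0$ it remains so, and the negative part of $d(v^2)/dt$ is then at most $6Hv^2$. An integration by parts gives $\int h\,d(v^2)\le2h_1$ on this second interval. Hence, by (\ref{L2}),
\begin{equation}\label{TV}
\int h\,|d(v^2)|\le Ch_1 .
\end{equation}

The evolution of $Q$ follows from (\ref{tach}) and (\ref{cone}):
\begin{equation}
\frac{d\ln Q}{dt}=3c^2h(1-Q)-3Xv^2+\frac{3(Y^2-X^2)}{h}.
\end{equation}
The last two terms can be rewritten with the identities
\begin{align}
-MXv^2&=\frac{d}{dt}(v^2Y)-Y\frac{d(v^2)}{dt}+3HYv^2,\\
\frac{M(Y^2-X^2)}{h}&=\frac{d}{dt}\Big(\frac{XY}{h}\Big)+\frac{\dot hHY}{h^2}+\frac{3HXY}{h}.
\end{align}
The quantities $v^2Y$ and $XY/h$ are bounded by $h_1$ and tend to zero. The other terms on the right are absolutely integrable, by (\ref{L2}), (\ref{TV}) and $\int|\dot h|dt\le h_1$. We arrive at
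\begin{equation}\label{Qid}
\ln\frac{Q(t)}{Q(t_1)}=3\int_{t_1}^tc^2h(1-Q)\,dt+\Xi(t),\qquad|\Xi|\le\frac{Ch_1}{M},
\end{equation}
where $\Xi$ converges as $t\to\infty$. The integrand is non-negative and $Q\le1$, so the integral converges too. \emph{For every expanding solution and every admissible potential,}
\begin{equation}\label{limit}
Q(t)\to Q_\infty\in(0,1],\qquad Q_\infty\ge e^{-Ch_1/M}Q(t_1).
\end{equation}
Once $h\lesssim M$, the fraction can fall by at most a numerical factor. Any strong suppression must be produced earlier, during inflation.

To follow inflation we use
\begin{equation}
n=\frac{3H^2}{M^2},\qquad\Omega=\frac{\rho}{3H^2},\qquad E=-\frac{6\dot H}{M^2}.
\end{equation}
In the Starobinsky model $n$ is, at leading order, the number of e-folds that remain. With a prime denoting $d/d\ln a$, the exact equations are
\begin{equation}\label{sys}
\begin{gathered}
n'=-E,\qquad E'=3(1-\Omega-E)-\frac{E^2}{4n},\\
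(\ln\Omega)'=\frac En-3v^2,\qquad v'=3c^2\Big(\frac{\lambda}{3H}-v\Big).
\end{gathered}
\end{equation}
We consider initial data, marked by a subscript $i$, with $n_i>4/3$ and
\begin{equation}\label{region}
0\le E\le\min\{1,\,2(1-\Omega)\},\qquad v\ge0 .
\end{equation}
This region contains the slow-roll states $E=1-\Omega$. It is preserved while $n\ge4/3$, because the flow does not point outward on any face:
\begin{itemize}
\item on $E=0$, $E'=3(1-\Omega)\ge0$;
\item on $E=1$, $E'<0$;
\item on $E+2\Omega=2$, $(E+2\Omega)'\le E(2\Omega/n-3/2)\le0$.
\end{itemize}
In particular $n$ does not increase and $\Omega\le1$.

We call $n=4/3$ the exit and mark it by a subscript $e$. There $h/H=\frac12(1+\Omega+E^2/16)$, so
\begin{equation}\label{exit}
h_e<M,\qquad0.9\,\Omega_e\le Q_e\le4\,\Omega_e .
\end{equation}
If the exit is never reached, $h$ has a positive limit and $Q_\infty=1$.

Since $F-1=(4n-E)/3$, the Einstein-frame energy fraction of the tachyon obeys
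\begin{equation}\label{kin}
\frac{\rho}{3F^2\tilde H^2}\le\frac{\rho}{F^2w}\le\frac{12n\,\Omega}{(4n-1)^2}.
\end{equation}
This proves the suppression seen in \cite{KM24}. However, (\ref{kin}) is small at large $n$ even for $\Omega=1$, so it does not decide whether the tachyon is diluted. That depends on the slope. For a constant $p>0$ we put $\bar v=\sqrt{p/3n}$, which equals $\lambda/3H$ when $\lambda^2=pM^2$.

Suppose first that $\lambda^2\ge pM^2$ with $p>1$, and that $n_i\ge2p/3$. Write $v=\bar v(1-\chi)$ and $\chi_+=\max(\chi,0)\le1$. As long as $n\ge\max(4/3,2p/3)$, we have $c^2\ge1/2$ wherever $\chi>0$. There (\ref{sys}) gives $\chi'\le-\frac32\chi+E/2n$, so that
\begin{equation}
\Big(\frac{\chi_+}{n}\Big)'\le-\frac32\frac{\chi_+}{n}+\frac32\Big(\frac1n\Big)',\qquad
\int\frac{\chi_+}{n}\,d\ln a\le\frac1n .
\end{equation}
From $3v^2\ge(p/n)(1-2\chi_+)$ and $E\le1$ we get $(\ln\Omega)'\le(p-1)(\ln n)'+2p\chi_+/n$. Hence
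\begin{equation}\label{up}
\Omega\le e^{3}\,\Omega_i\,(n/n_i)^{p-1}.
\end{equation}
In the remaining range of $n$ we use the fact that $n\Omega=\rho/M^2$ does not increase.

The exit is reached in this case. Otherwise $H$ would stay between two positive constants, $v$ would eventually be bounded below by a positive constant, and (\ref{L2}) would fail. After the exit, (\ref{tach}), (\ref{L2}) and the Cauchy--Schwarz inequality give
\begin{equation}
\theta\ge M(t-t_e)-C\sqrt{M(t-t_e)} .
\end{equation}
Since $c^2\le4e^{-2\theta}$, the integral in (\ref{Qid}) with $t_1=t_e$ is bounded by a numerical constant. Thus $Q_\infty\le CQ_e$.

Suppose now that $\lambda^2\le pM^2$ and $v_i\le\bar v_i$, which holds for a start from rest. Since $\bar v$ does not decrease, $3v^2\le p/n$ up to the exit. For $p>1$ define
\begin{equation}
I=\ln\Omega-p\ln(\Omega+p-1)-(p-1)\ln n,\qquad W=\frac{p(p-1)}{n(\Omega+p-1)} .
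\end{equation}
We have $W\le p/n$, and $W$ does not decrease because neither $n$ nor $n\Omega$ increases. Equations (\ref{sys}) give
\begin{equation}
I'\ge W(E-1+\Omega)=-W\Big(\frac{E'}{3}+\frac{E^2}{12n}\Big).
\end{equation}
By parts, $\int W\,dE\le p/n$. Also $\int(WE^2/n)\,d\ln a\le p\int d(1/n)\le p/n$. So $I-I_i\ge-5p/12n$, and
\begin{equation}\label{low}
\Omega\ge\Omega_i\,(n/n_i)^{p-1}(1-1/p)^p\,e^{-5p/12n}.
\end{equation}

For $p<1$ we use $U=\Omega\,e^{E/3n}\ge\Omega$ instead. It obeys
\begin{equation}
(\ln U)'=\frac{1-\Omega-3nv^2}{n}+\frac{E^2}{4n^2}\ge\frac{1-p-U}{n}.
\end{equation}
This is a linear inequality for $1/U$ in the variable $\int d\ln a/n$, which is at least $\ln(n_i/n)$. Integrating it gives
\begin{equation}\label{grow}
\Omega\ge e^{-1/4}\left[\frac{(n/n_i)^{1-p}}{\Omega_i}+\frac1{1-p}\right]^{-1}.
\end{equation}

We combine (\ref{up}), (\ref{low}) and (\ref{grow}) with (\ref{limit}) and (\ref{exit}). \emph{For data in the region (\ref{region}), with $n_i\ge2p/3$ in the first line and $v_i\le\bar v_i$ in the other two,}
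\begin{align}
\lambda^2\ge pM^2,\ p>1:&\qquad Q_\infty\le C_p\,\Omega_i\,n_i^{1-p},\label{resA}\\
\lambda^2\le pM^2,\ p>1:&\qquad Q_\infty\ge C_p^{-1}\,\Omega_i\,n_i^{1-p},\label{resB}\\
\lambda^2\le pM^2,\ p<1:&\qquad Q_\infty\ge C^{-1}\left[\frac{n_i^{p-1}}{\Omega_i}+\frac{1}{1-p}\right]^{-1}.\label{resC}
\end{align}
Here $C$ is a numerical constant and $C_p$ depends only on $p$.

The exponential potential satisfies (\ref{resA}) and (\ref{resB}) together, with $p=6\mu/\phi_0^2$, so the exponent is sharp. The lower bounds apply to all three potentials (\ref{pots}). If $\phi_0^2>6\mu$, a long inflation brings the final fraction up to at least $(1-p)/2C$, however small $\Omega_i$ is. A slow exponential tachyon is equivalent to a massive canonical field, so the threshold $\lambda=M$ is the analogue of the mass-ratio condition in \cite{GMS,BP}. The bounds above also hold for varying slopes, and through the relativistic stage and the scalaron oscillations.

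For $4\le p\le3n_i$ the lower bound at the exit can be made explicit. We use (\ref{low}) down to $n=p/3$. Afterwards $v^2\le1$ gives
\begin{equation}
(\ln\Omega-\Omega)'\ge-3(1-\Omega)=-3E-E'-\frac{E^2}{4n},
\end{equation}
so $\ln\Omega$ drops by at most $p-2+\frac14\ln(p/4)$. Since $(3/4)^4e^{3/4}>2/3$,
\begin{equation}\label{explicit}
\Omega_e\ge\frac23\Big(\frac4p\Big)^{1/4}e^{-p}\Big(\frac{p}{3n_i}\Big)^{p-1}\Omega_i .
\end{equation}
For $n_i=55$, $\Omega_i=0.1$ and $p=10$ this gives $\Omega_e>2\times10^{-17}$.

Equation (\ref{explicit}) leads to an order-of-magnitude estimate. The quantity $a^3\rho$ never decreases, while the scalaron decays at $T_{\rm rh}\simeq3\times10^9$ GeV \cite{GP}. The observed dark matter density then requires $Q_\infty\lesssim0.6\,{\rm eV}/T_{\rm rh}\simeq2\times10^{-19}$. A stable tachyon with appreciable $\Omega$ at horizon crossing thus needs a maximal slope with $p\gtrsim10$. The parameter $3\bar v^2=p/n$ is then not very small, which motivates a treatment of the perturbations that is exact in $v$.

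\section{Perturbation}\label{sec-perturb}
We take $\lambda$ constant and smaller than $3H$ around horizon crossing. By (\ref{sys}) the tachyon relaxes to the terminal velocity $v=\lambda/3H$, and $\rho\propto a^{-\gamma}$ with
\begin{equation}
\gamma=3v^2=3(1-A^{-2})\simeq\frac pN\in(0,3),\qquad p=\frac{\lambda^2}{M^2}.
\end{equation}
Let $F_k\simeq4N/3$ be the value of $F$ when the mode $k$ crosses the horizon, $N$ e-folds before the end of inflation. We write $F=F_ke^{-2\sigma}$ and $g_{\mu\nu}=e^{2\sigma}\hat g_{\mu\nu}$. Up to relative corrections of order $1/N$, the Lagrangian in (\ref{einstein}) is
\begin{equation}
\mathcal L=F_k\left[\tfrac12\hat R-3(\partial\sigma)^2-3H^2\right]-Ve^{4\sigma}\sqrt{1+e^{-2\sigma}(\partial\phi)^2},
\end{equation}
with the constant $H^2=M^2F_k/4$. The expansion parameter is
\begin{equation}
\delta=\frac{\rho}{6F_kH^2}=\delta_kx^\gamma,\qquad\delta_k\simeq\frac{3\Omega}{8N},\qquad x=-k\tau ,
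\end{equation}
where $\tau$ is conformal time and $\Omega$ is evaluated at horizon crossing. It is small even for $\Omega$ of order one.

At fixed $\gamma$ we keep terms of order $\delta$ and drop those of order $\delta^2$ and $\delta/N$. After the tachyon is diluted, the evolution is that of the Starobinsky model, with $|\mathcal R|=\frac32F|\sigma|$. The relative correction to $\mathcal P_{\mathcal R}$ is therefore the relative correction to $|\sigma|^2$ as $x\to0$.

We work in the flat gauge of $\hat g$ and write the tachyon perturbation as $v\Pi/H$. The lapse perturbation is $O(\delta)\Pi+O(\delta,1/N)\sigma$, so the constraints only add terms of the orders we drop. The tachyon Lagrangian is
\begin{equation}
-\rho c\,e^{4\sigma-\gamma\Pi}\Big[1-v^2e^{-2\sigma}\Big((1+\Pi')^2-\frac{(\nabla\Pi)^2}{a^2H^2}\Big)\Big]^{1/2}.
\end{equation}
We expand it to second order and integrate the $\Pi\Pi'$ term by parts, which cancels the $\Pi^2$ term. In Fourier space the quadratic Lagrangian is then
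\begin{align}\label{L2nd}
\frac{\mathcal L_2}{6F_kH^2}={}&\tfrac12\left(\sigma'^2-x^2\sigma^2-m_\phi\,\delta\,\sigma^2\right)+\frac{\gamma\,\delta}{2(3-\gamma)}\left(\Pi'^2-c^2x^2\Pi^2\right)\nonumber\\
&+\frac{\gamma\,\delta}{3-\gamma}\,\sigma\left[(3-\gamma)(4-\gamma)\Pi+(2-\gamma)\Pi'\right],
\end{align}
where
\begin{equation}
m_\phi=8+9c^2-c^{-2}=17-3\gamma-\frac3{3-\gamma}.
\end{equation}

The tachyon also changes the expansion rate to $H(1+\delta)$. This gives $\hat a=-[1-\delta/(1+\gamma)]/H\tau$ and $\tau^2\partial_\tau^2\hat a/\hat a=2+m_g\delta$, with
\begin{equation}
m_g=\frac{\gamma(3-\gamma)}{1+\gamma}.
\end{equation}
In the equation for $\hat a\sigma$ this acts like a squared mass $-m_g\delta H^2$ in de Sitter space. It is the only effect on the tensor modes. With $D=x\,d/dx$, the late-time spectrum is therefore that of the system
\begin{align}
(D^2-3D+x^2)\sigma&=(m_g-m_\phi)\,\delta\,\sigma\nonumber\\
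&\quad+\frac{\gamma\,\delta}{3-\gamma}\left[(3-\gamma)(4-\gamma)-(2-\gamma)D\right]\Pi,\label{eqs}\\
\left(D^2-(3-\gamma)D+c^2x^2\right)\Pi&=\left[2(3-\gamma)+(2-\gamma)D\right]\sigma.\label{eqp}
\end{align}

The free positive-frequency solutions are
\begin{equation}
u=(1-ix)e^{ix},\qquad z=i\sqrt{\frac\pi2}\,x^\nu H^{(1)}_\nu(cx),\qquad\nu=\frac{3-\gamma}{2}.
\end{equation}
They satisfy $x^{-2}\im(\bar u\,\partial_xu)=x^{\gamma-2}\im(\bar z\,\partial_xz)=1$. In the Bunch--Davies vacuum there are two independent modes. Up to a common factor, one starts as $\sigma=u$ and the other as $\Pi=z/\sqrt q$, with $q=\gamma\delta_k/(3-\gamma)$. We define
\begin{equation}
J=x^{\gamma-4}\left[2(3-\gamma)+(2-\gamma)D\right]u,\qquad K(x)=\int_x^\infty zJ\,dx_1 .
\end{equation}

We first take $\gamma<2$, for which all the integrals converge at infinity. A source $\mathcal S$ on the right of (\ref{eqs}) shifts $\sigma(0)$ by $\int_0^\infty x^{-4}\,\mathcal S\,\im u\,dx$. The mass terms therefore change $|\sigma(0)|^2$ by $(m_g-m_\phi)\delta_kB$, where
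\begin{equation}\label{B}
B(\gamma)=\int_0^\infty x^{\gamma-4}\,\im(u^2)\,dx=\frac{2^{1-\gamma}(1+\gamma)\Gamma(1+\gamma)\cos(\pi\gamma/2)}{\gamma(1-\gamma)(3-\gamma)}.
\end{equation}
Here we used $\int_0^\infty x^{s-1}e^{2ix}dx=\Gamma(s)(i/2)^s$, continued in $s$.

After an integration by parts, the mixing term shifts $\sigma(0)$ by $q\int\Pi\,\im J\,dx$. In the first mode, the retarded solution of (\ref{eqp}) is
\begin{equation}
\Pi_1(x)=\int_x^\infty\im\left[\bar z(x)z(x_1)\right]J(x_1)\,dx_1 ,
\end{equation}
and it contributes $2q\int\re\Pi_1\,\im J\,dx$ to $|\sigma(0)|^2$. The second mode contributes $q\,|\int z\,\im J\,dx|^2$. Writing the latter as an ordered double integral, we find that the two add up to $qT$, with
\begin{align}\label{T}
T(\gamma)&=2\int_0^\infty\im J\;\im(\bar zK)\,dx\nonumber\\
&=\lim_{x\to0}\left[\tfrac12|K(x)|^2-\re\int_x^\infty J\,\bar z\,K\,dx_1\right].
\end{align}
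The second form is the usual Schwinger--Keldysh one \cite{CWX}. For $\gamma\ge2$ we impose the vacuum by the standard $i\epsilon$ prescription, tilting its contours into the upper half plane. This continues $B$ and $T$ analytically to all $0<\gamma<3$.

Denoting the Starobinsky values by ``St'', we arrive at
\begin{equation}\label{spectra}
\mathcal P_{\mathcal R}=\mathcal P^{\rm St}_{\mathcal R}\Big[1+\frac{3\Omega}{8N}G_S(\gamma)\Big],\qquad
\mathcal P_T=\mathcal P^{\rm St}_T\Big[1+\frac{3\Omega}{8N}G_T(\gamma)\Big],
\end{equation}
where
\begin{equation}\label{G}
G_T=\frac{2^{1-\gamma}\Gamma(1+\gamma)\cos(\pi\gamma/2)}{1-\gamma},\qquad
G_S=G_T-m_\phi B+\frac{\gamma\,T}{3-\gamma}.
\end{equation}
Since $\delta_k\propto k^{-\gamma}$, the spectral index and the tensor-to-scalar ratio are
\begin{equation}\label{ns}
n_s=n_s^{\rm St}-\frac{3\gamma\Omega}{8N}G_S(\gamma),\qquad
r=r^{\rm St}\Big[1+\frac{3\Omega}{8N}(G_T-G_S)\Big].
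\end{equation}
The running is shifted by $-\gamma(n_s-n_s^{\rm St})$. The tensor tilt is shifted by $-3\gamma\Omega G_T/8N$, which is negative for all $0<\gamma<3$. This shift exceeds $r/8\simeq3/2N^2$ in magnitude when $\gamma\Omega G_T>4/N$, so the single-field consistency relation fails.

We now evaluate $G_S$ for a slow tachyon. Let $b=2-\gamma_E-\ln2$, with $\gamma_E$ Euler's constant. From (\ref{B}),
\begin{equation}\label{massexp}
B=\frac{2}{3\gamma}+\frac23\Big(b+\frac13\Big)+O(\gamma),\qquad
m_\phi B=\frac{32}{3\gamma}+\frac{32}{3}\Big(b+\frac18\Big)+O(\gamma).
\end{equation}
The poles of $T$ at $\gamma=0$ come from $x\ll1$. There the leading real and imaginary parts are
\begin{equation}
z\simeq z_0+\frac{i\,x^{3-\gamma}}{(3-\gamma)z_0},\qquad
J\simeq2(3-\gamma)x^{\gamma-4}+i\Big(4-\frac{5\gamma}3\Big)x^{\gamma-1},
\end{equation}
with $z_0^2=\Gamma(\nu)^2(2/c)^{2\nu}/2\pi=1+\gamma(\frac12-b)+O(\gamma^2)$.

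At $\gamma=0$ we have $z=u$ and $zJ=9x^{-4}u^2+\partial_x(x^{-3}u^2)$. The expansion of $B$ then gives $\im K=-6\ln x+6b+\frac43$ for small $x$. This fixes the constant in
\begin{equation}
\im(\bar zK)=z_0^2\Big(4-\frac{5\gamma}{3}\Big)\frac{1-x^\gamma}{\gamma}-2\ln x+6b+\frac23+\dots ,
\end{equation}
where the omitted terms are $O(\gamma)$ or vanish as a power of $x$. Integrating against $2\im J$ over $0<x<1$ gives $T=32\gamma^{-2}[1+\gamma(b-\frac5{24})]+O(1)$, and so
\begin{equation}\label{mixexp}
\frac{\gamma\,T}{3-\gamma}=\frac{32}{3\gamma}+\frac{32}{3}\Big(b+\frac18\Big)+O(\gamma).
\end{equation}
Both the pole and the constant cancel against (\ref{massexp}). Therefore
\begin{equation}\label{slow}
G_S(0)=G_T(0)=2,\qquad n_s-n_s^{\rm St}\simeq-\frac{9\,\Omega}{4N}\left(1-A^{-2}\right)\quad(\gamma\ll1).
\end{equation}

This can be compared with the term $\propto\epsilon(1+A^{-2})/(1-A^{-2})$ of \cite{KM24}, where $\epsilon$ is the Einstein-frame slow-roll parameter. That term follows from the mass term used there if the tachyon is assigned the whole of $\epsilon$, and so it does not vanish as $V\to0$. In addition, (\ref{massexp}) and (\ref{mixexp}) show that the tachyon perturbation cannot be neglected. Its effect is of the same order in $\rho$ as the mass term, and cancels it for $A\to1$.

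A second case with elementary mode functions is $\gamma=2$, or $A=\sqrt3$. Here $z=e^{icx}/\sqrt c$ and $J=-2\,\partial_x(e^{ix}/x)$, so that
\begin{equation}
\bar zK=\frac{2}{c}\,\frac{e^{ix}}{x}+2i\int_1^\infty\frac{e^{i\omega x}}{\omega+c}\,d\omega .
\end{equation}
For $\omega>1$ we have $\int_0^\infty\partial_x(\sin x/x)\cos\omega x\,dx=\omega\artanh(1/\omega)-1$. Inserting this in (\ref{T}), with $G_T=1$, $m_\phi=8$ and $B=3/2$, gives
\begin{equation}
G_S(2)=8\sqrt3-11-16\int_1^\infty\frac{\omega\artanh(1/\omega)-1}{\omega+1/\sqrt3}\,d\omega .
\end{equation}
The integral exceeds $(1-\ln2)/(1+1/\sqrt3)$, as follows from $\omega+c\le(1+c)\omega$ and the series of $\artanh$. Hence
\begin{equation}
G_S(2)<-\tfrac14 .
\end{equation}
So $G_S$ changes sign between $A=1$ and $A=\sqrt3$. At first order in its density, a slow tachyon lowers $n_s$, while one with $A$ near $\sqrt3$ raises it.

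The cancellation of the pole can be checked with the slow-roll $\delta N$ formula of \cite{Staro85}, which applies at fixed $p>1$ and large $N$. In that regime (\ref{sys}) gives $n'=\Omega-1$ and $(V/M^2)'=-p\Omega$. Thus $N=n+N_\phi$, with $N_\phi=V/\lambda^2=n\Omega/p$. The fluctuations of $\sigma$ and $\phi$ have amplitudes $H/(2\pi\sqrt{6F})$ and $H/(2\pi\sqrt V)$, so
\begin{equation}\label{dN}
\mathcal P_{\mathcal R}=\frac{H^2}{4\pi^2}\Big(\frac n2+N_\phi\Big)=\frac{M^2}{24\pi^2}\left(N^2-N_\phi^2\right).
\end{equation}
A pole in $G_S$ would produce a term linear in $\Omega/\gamma N\simeq N_\phi/N$, and (\ref{dN}) has none.

The quadratic term in (\ref{dN}) is of order $\delta^2/\gamma^2$, and must be kept when $\Omega\gtrsim p^2/N$. It raises $n_s$ by $2\Omega^2(p+\Omega-1)/[Np(p+2\Omega)]$. For $\Omega\le1$, $p\ge10$ and $N=55$ this is at most about $0.003$, whereas the ACT central value is about $0.01$ above the Starobinsky tilt.

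\section{Summary and Conclusion}\label{sec-conclude}
We have studied a tachyon in $R+\mu R^2$ gravity from inflation to the late oscillations of the scalaron. Its share of the energy always has a positive limit. The small Einstein-frame density during inflation does not imply dilution, which is decided by the ratio of $|V_{,\phi}/V|$ to the scalaron mass. For the exponential potential the final fraction scales as $\Omega_in_i^{1-p}$ when $p=6\mu/\phi_0^2>1$. When $p<1$ the fraction grows during inflation until it is of order $1-p$ or larger. The lower bounds hold for every potential with a bounded slope, including the three in (\ref{pots}).

For a tachyon at terminal velocity, the leading corrections to both spectra are given by (\ref{spectra}) and (\ref{G}) at any Lorentz factor. They vanish with the tachyon density and are finite as $A\to1$, and the scalar one takes both signs. With the estimate $p\gtrsim10$ from the relic density, a slow exponential tachyon with $\Omega\le1$ cannot lift $n_s$ to the ACT central value at the orders computed.

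The background bounds are exact for a classical homogeneous tachyon that does not decay, while the comparison with the dark matter density is an estimate. The spectra are leading-order results for a constant slope. We have evaluated $G_S$ only at $\gamma\to0$ and $\gamma=2$; at other values it is given by the quadrature (\ref{T}). Modes that cross the horizon when $\lambda>3H$, where there is no terminal velocity, are not covered.

\end{document}
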